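\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\s}{\mathbf{s}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\low}[2]{\underline{v}_{#1}(\s_{-#2})}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\title{A Simple Constant Approximation for\\ Private Interdependent Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eden, Feldman, Goldner, Mauras and Mohan (2023) proved that a truthful single-item auction can approximate the optimal welfare within a constant when both signals and valuation functions are private, provided the valuations are submodular over signals (SOS). More generally, they obtained a tight $\Theta(d)$-approximation for $d$-self-bounding valuations. We give a short proof of their full theorem. The allocation rule is one explicit formula, and its feasibility follows from two displayed inequalities. The approximation factor is $2(d+1)$. For monotone SOS valuations this equals $4$, improving the best previous bound of $5$.
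\end{abstract}

\begin{flushright}
\emph{``Water finds its own level.''}\\ ---Proverb
\end{flushright}

\section{Introduction}

In the interdependent values model of Milgrom and Weber~\cite{MW82}, information about the item for sale is spread among the bidders. Bidder $i$ holds a private signal $s_i$, such as a survey of an oil field, and her value $v_i(s_1,\dots,s_n)$ may depend on everyone's signals. When the functions $v_i$ are public, monotone and \emph{submodular over signals} (SOS), Eden et al.~\cite{EFFGK19} gave a truthful $4$-approximation to the optimal welfare.

Eden, Goldner and Zheng~\cite{EGZ22} made the valuation functions private as well, and obtained an $O(\log^2 n)$-approximation. The first constant is due to Eden, Feldman, Goldner, Mauras and Mohan~\cite{EFGMM23}. They achieve $4\ln 2\cdot(d+1)$ for the wider class of \emph{$d$-self-bounding} valuations, which yields $5.55$ for monotone SOS and $8.32$ for general SOS valuations. Eden, Feldman, Mauras and Mohan~\cite{EFMM24} later reached $5$ in the monotone SOS case.

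In both constant-factor mechanisms, the hard step is showing that the allocation probabilities add up to at most one. The first counts the candidates that survive a random rounding and a random tie-breaking order. The second expresses an eating process as a linear program and uses duality. This suggests a question:
\begin{quotation}
\emph{Is there an equally good allocation rule whose feasibility can be read off the definition of a self-bounding function?}
\end{quotation}
We show that there is.

\medskip
\noindent\textbf{Main Theorem.} For private $d$-self-bounding valuations, a polynomial-time truthful single-item auction approximates the optimal welfare within $2(d+1)$. The factor is $4$ for monotone SOS valuations and $6$ for general SOS valuations.
\medskip

We prove every part of the main theorem of~\cite{EFGMM23} from the definitions, including the lower bound and the case of unknown $d$. The core of the proof is Lemmas~\ref{lem:truthful}--\ref{lem:feasible}, which use no rounding, random order or linear program. The same argument handles several identical items. With one constant tuned, it also gives $(1+\sqrt d)^2$ for a single item, which matches the lower bound of $d+1$ to first order.

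\subsection{Related Work}

We keep the framework of~\cite{EGZ22,EFGMM23}: each bidder's value is compared with lower estimates of her rivals' values that ignore her signal, and the resulting shares are scaled down to be feasible. The supporting facts in Section~\ref{sec:prelim} are known, as is the idea of personalized scaling in Section~\ref{sec:unknown}. We reprove them to keep the paper self-contained.

The closest mechanism to ours is the eating mechanism of~\cite{EFMM24}, the simplest earlier route to a constant that we know of. Its guarantee is stated for monotone SOS valuations. It too computes a water level for each bidder from her value and her rivals' lower estimates, in effect solving $\sum_j(\ln w_j-\ln\tau)^+=1$ for $\tau$. Our level solves $\sum_j(w_j-\tau)^+=\tau$, the deterministic case of a threshold equation familiar from prophet inequalities~\cite{SC84}. This level is a maximum of nonnegative linear functions of the values, and such operations are known to preserve self-boundedness~\cite{Von10,FKV14}. Our contribution is to use this level, with a matching share for each bidder, so that feasibility reduces to that elementary closure property.

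For public monotone SOS valuations, the factor $4$ was improved to about $3.315$ by Lu, Sun and Zhou~\cite{LSZ22}, and recently to $3$ by Feldman~\cite{Fel26}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the model and Section~\ref{sec:ideas} motivates the choice of level. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:multi} treats identical items.

\section{Model and Preliminaries}\label{sec:prelim}

\subsection{Interdependent Valuations and Truthful Mechanisms}

One item is sold to $n\ge2$ bidders. Bidder $i$ privately knows a signal $s_i\in S_i$ and a valuation $v_i:S_1\times\dots\times S_n\to\mathbb R_{\ge0}$ from a given class, and reports a pair of the same kind. A mechanism maps the reports to winning probabilities $x_i\ge 0$ and payments $p_i\ge0$. It is \emph{feasible} if always $\sum_i x_i\le1$. It is an \emph{$\alpha$-approximation} if, under truthful reports, $\sum_i x_iv_i(\s)\ge\OPT/\alpha$, where $\OPT=\max_i v_i(\s)$.

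We write $a^+=\max(a,0)$. The \emph{lower estimate} of a valuation $v$ without bidder $i$'s signal is
\[
\low{}{i}=\inf_{o_i\in S_i}v(o_i,\s_{-i}).
\]
As in~\cite{EFGMM23}, a mechanism may query values and lower estimates, and computes with real arithmetic and logarithms. For a monotone valuation, a lower estimate is a value query at the lowest signal.

\begin{definition}[EPIC-IR]
A mechanism is \emph{ex-post incentive compatible and individually rational} (EPIC-IR, or truthful) if, whenever the others report truthfully, a truthful report maximizes bidder $i$'s utility $x_iv_i(\s)-p_i$ and makes it nonnegative.
\end{definition}

\begin{proposition}[\cite{EGZ22}, following~\cite{Mye81}]\label{prop:myerson}
Suppose that $x_i=g_i(b_i)$, where $b_i$ is $i$'s reported valuation evaluated at the reported signals, and $g_i\ge0$ is a non-decreasing function determined by the other bidders' reports. Then the mechanism is EPIC-IR with the nonnegative payments
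\begin{equation}\label{eq:pay}
p_i=b_i\,g_i(b_i)-\int_0^{b_i}g_i(t)\,dt.
\end{equation}
\end{proposition}
\begin{proof}
With true value $w$, bidder $i$'s utility is $(w-b_i)g_i(b_i)+\int_0^{b_i}g_i$. Since $g_i$ is non-decreasing, this is at most $\int_0^w g_i$, which is her utility from the truth and is nonnegative.
\end{proof}

\subsection{Properties of Valuations over Signals}

Each $S_i$ is totally ordered, and $\succeq$ is the coordinate-wise order. A valuation is \emph{monotone} if it is non-decreasing in this order.

\begin{definition}[SOS and $d$-self-bounding]
A valuation $v$ is \emph{SOS} if for all $i$ and all $\s\succeq\mathbf t$,
\[
v(s_i,\s_{-i})-v(t_i,\s_{-i})\le v(s_i,\mathbf t_{-i})-v(t_i,\mathbf t_{-i}).
\]
For $d\in[n]$, it is \emph{$d$-self-bounding} if $\sum_{i=1}^n\big(v(\s)-\low{}{i}\big)\le d\cdot v(\s)$ for all $\s$.
\end{definition}

\begin{proposition}[\cite{EFGMM23}; see~\cite{Von10} for set functions]\label{prop:sos}
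SOS valuations are $2$-self-bounding, and monotone SOS valuations are $1$-self-bounding.
\end{proposition}
\begin{proof}
Fix profiles $\s$ and $\mathbf o$, and let $C$ be one of the sets $A=\{i:o_i\le s_i\}$ and $B=\{i:o_i>s_i\}$. Starting from $\s$, replace $s_i$ by $o_i$ for each $i\in C$ in turn. If $\mathbf u$ is the profile just before $i$'s turn, then
\[
v(\s)-v(o_i,\s_{-i})\le v(\mathbf u)-v(o_i,\mathbf u_{-i}).
\]
This is the SOS inequality for $\s\succeq(o_i,\mathbf u_{-i})$ when $C=A$, and for $(o_i,\mathbf u_{-i})\succeq\s$ when $C=B$. The right-hand sides telescope to at most $v(\s)$. Adding the two cases gives $\sum_i(v(\s)-v(o_i,\s_{-i}))\le2v(\s)$. If $v$ is monotone, the terms in $B$ are nonpositive and the bound is $v(\s)$. Now take the supremum over each $o_i$.
\end{proof}

\begin{proposition}[\cite{EFFG18,EGZ22}]\label{prop:lower}
For $d$-self-bounding valuations, even public ones, every feasible EPIC-IR mechanism has approximation factor at least $\min(d+1,n)$.
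\end{proposition}
\begin{proof}
The classes grow with $d$, so we may assume $d<n$. Take binary signals and $\varepsilon>0$. Let $v_i(\s)=\varepsilon s_i+\prod_{j\in[d+1]\setminus\{i\}}s_j$ for $i\le d+1$, and $v_i=0$ otherwise. Each of the two summands depends on at most $d$ signals, so $v_i$ is $d$-self-bounding.

When all signals are $1$, some $i\le d+1$ wins with probability $x_i\le1/(d+1)$. Change $s_i$ to $0$, and let $x_i'$ be her new probability. Her value falls from $1+\varepsilon$ to $1$, so adding her two incentive constraints gives $\varepsilon(x_i-x_i')\ge0$. All other values are now at most $\varepsilon$. The welfare is therefore at most $1/(d+1)+\varepsilon$, while $\OPT\ge1$. Let $\varepsilon\to0$.
\end{proof}

\section{Main Ideas of the Proof}\label{sec:ideas}

\paragraph{Starting point: a common threshold.}
Ignore incentives for a moment, and write $w_i=v_i(\s)$. Given a threshold $\tau$, assign bidder $i$ the share $(1-\tau/w_i)^+$. The welfare of these shares equals the total surplus $\sum_i(w_i-\tau)^+$, and their sum is at most the surplus divided by $\tau$. It is thus natural to choose $\tau$ equal to the surplus. If $T$ is the set of bidders above $\tau$, this means $\tau=\sum_{j\in T}w_j/(|T|+1)$.

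\paragraph{Final solution: a personal threshold.}
Bidder $i$ could lower $\tau$ by misreporting her signal. We therefore compute her threshold $\tau_i$ as though she had already lowered her rivals' values as far as she can. This raises her share by at most $(\tau-\tau_i)/\tau$. The single set $T$ gives a lower bound on every $\tau_i$ that is linear in the lower estimates. The self-bounding inequalities can then be added up, and they show that the raises total at most $d$.

\section{$2(d+1)$-Approximation for $d$-Self-Bounding Valuations}\label{sec:main}

The following is Theorem~4.1 of~\cite{EFGMM23}, with its constants $5.55$, $8.32$ and $2$ improved to $4$, $6$ and $5/4$.

\begin{theorem}\label{thm:main}
For $d$-self-bounding valuations there is a feasible EPIC-IR mechanism with approximation factor $2(d+1)$, and the order $\Theta(d)$ is tight. Moreover:
\begin{itemize}
\item Monotone SOS valuations admit a $4$-approximation.
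\item General SOS valuations admit a $6$-approximation.
\item Not knowing $d$ costs only a further factor of $5/4$.
\end{itemize}
In all cases, computing the allocation and the payments takes polynomial time.
\end{theorem}

Define the \emph{level} of a vector $\mathbf z\in\mathbb R_{\ge0}^n$ by
\begin{equation}\label{eq:level}
L(\mathbf z)=\max_{T\subseteq[n]}\ \frac{\sum_{j\in T}z_j}{|T|+1}.
\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{The Level Mechanism}, with normalization $\eta=d+1$.
\begin{enumerate}
\item Collect the reported signals $\s$ and valuations $v_1,\dots,v_n$, and let $w_i=v_i(\s)$.
\item For each bidder $i$, let $\tau_i=L(\w^i)$, where $w^i_i=w_i$ and $w^i_j=\low{j}{i}$ for $j\ne i$.
\item Let $i$'s \emph{share} be $y_i=(1-\tau_i/w_i)^+$, with $y_i=0$ if $w_i=0$.
\item Bidder $i$ wins with probability $x_i=y_i/\eta$ and pays according to~\eqref{eq:pay}.
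\end{enumerate}
\end{minipage}}
\end{center}

The analysis compares each $\tau_i$ with $\tau=L(\w)$, where $\w=(w_1,\dots,w_n)$. Since $\w^i\le\w$ coordinate-wise, we have $\tau_i\le\tau$. Also, \eqref{eq:level} says that $\sum_{j\in T}(w_j-\tau)\le\tau$ for every $T$, with equality for some $T$. Maximizing the left-hand side over $T$ gives
\begin{equation}\label{eq:balance}
\sum_{j=1}^n(w_j-\tau)^+=\tau.
\end{equation}

\begin{lemma}\label{lem:truthful}
The Level Mechanism is EPIC-IR.
\end{lemma}
\begin{proof}
For $w_i>0$ we have $y_i=(1-L(\w^i/w_i))^+$. The vector $\w^i/w_i$ has entry $1$ at $i$ and entries $\low{j}{i}/w_i$ elsewhere, and the numerators do not depend on $i$'s report. Since $L$ is non-decreasing in each entry, $x_i$ is a non-decreasing function of $w_i$ determined by the other reports. Proposition~\ref{prop:myerson} applies.
\end{proof}

\begin{lemma}\label{lem:welfare}
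The shares satisfy $\sum_i y_iw_i\ge\OPT/2$.
\end{lemma}
\begin{proof}
Use $\tau_i\le\tau$, then~\eqref{eq:balance}, and then a singleton $T$ in~\eqref{eq:level}:
\[
\sum_i y_iw_i=\sum_i(w_i-\tau_i)^+\ge\sum_i(w_i-\tau)^+=\tau\ge\frac{\max_i w_i}{2}.\qedhere
\]
\end{proof}

\subsection{The Level Mechanism is Feasible}

\begin{lemma}\label{lem:feasible}
For $d$-self-bounding valuations, the shares satisfy $\sum_i y_i\le d+1$.
\end{lemma}
\begin{proof}
If $\tau=0$, all values and shares are zero, so assume $\tau>0$. As $v_j$ is $d$-self-bounding and $w^i_j\ge\low{j}{i}$ for all $i$, we have $\sum_i(w_j-w^i_j)\le d\,w_j$. Let $T$ attain the maximum in $L(\w)$. Using the same $T$ in every $L(\w^i)$ gives
\begin{equation}\label{eq:drop}
\sum_i(\tau-\tau_i)\ \le\ \sum_i\frac{\sum_{j\in T}(w_j-w^i_j)}{|T|+1}\ \le\ \frac{\sum_{j\in T}d\,w_j}{|T|+1}\ =\ d\,\tau.
\end{equation}
Next let $u_i=\max(w_i,\tau)=\tau+(w_i-\tau)^+$. Since $u_i\ge w_i$ and $u_i\ge\tau\ge\tau_i$,
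\begin{equation}\label{eq:share}
y_i\ \le\ 1-\frac{\tau_i}{u_i}\ \le\ \frac{u_i-\tau_i}{\tau}\ =\ \frac{(w_i-\tau)^+}{\tau}+\frac{\tau-\tau_i}{\tau}.
\end{equation}
Sum over $i$. The first terms add up to $1$ by~\eqref{eq:balance}, and the second to at most $d$ by~\eqref{eq:drop}.
\end{proof}

\subsection{Polynomial Time Implementation}

\begin{lemma}\label{lem:time}
The allocation and payments can be computed in polynomial time from $n^2$ queries.
\end{lemma}
\begin{proof}
Query the entries of $\w^1,\dots,\w^n$. Fix $i$, and let $P_k$ be the sum of the $k$ largest entries $w^i_j$ with $j\neq i$. Group the sets in~\eqref{eq:level} by size and by whether they contain $i$. This shows that $i$'s threshold at reported value $t$ is
\[
\tau_i(t)=\max_{0\le k<n}\ \max\Big\{\frac{P_k}{k+1},\ \frac{t+P_k}{k+2}\Big\},
\]
which gives the allocation. These $2n$ lines and the line $t\mapsto t$ have $O(n^2)$ crossing points. Between consecutive crossings, the share $(t-\tau_i(t))^+/t$ has the form $a+b/t$, with antiderivative $at+b\ln t$. On the piece starting at $0$ we have $b=0$, since shares are bounded. So the integral in~\eqref{eq:pay} is a sum of $O(n^2)$ explicit terms.
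\end{proof}

\subsection{Unknown $d$}\label{sec:unknown}

Following~\cite{EFGMM23}, we ask each bidder $j$ for the least $d_j\in[n]$ such that $v_j$ is $d_j$-self-bounding, and normalize each share using only the other bidders' answers.

\begin{lemma}\label{lem:unknown}
Let $\eta_i=\frac54(1+\max_{j\ne i}d_j)$ and $x_i=y_i/\eta_i$. With payments~\eqref{eq:pay}, this is a feasible EPIC-IR $\frac52(d+1)$-approximation, where $d=\max_j d_j$.
\end{lemma}
\begin{proof}
Bidder $i$ cannot affect $\eta_i$, so the proof of Lemma~\ref{lem:truthful} still applies. The approximation factor follows from Lemma~\ref{lem:welfare} and $\eta_i\le\frac54(d+1)$.

For feasibility, pick $k$ with $d_k=d$. Every $i\ne k$ has $\eta_i=\frac54(d+1)$, so $\sum_{i\ne k}x_i\le\frac45$ by Lemma~\ref{lem:feasible}. Taking $T=\{k\}$ in~\eqref{eq:level} gives $\tau_k\ge w_k/2$, so $y_k\le\frac12$. As $\eta_k\ge\frac52$, we get $x_k\le\frac15$.
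\end{proof}

\subsection{Putting it All Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:truthful}--\ref{lem:feasible}, the Level Mechanism is a feasible EPIC-IR $2(d+1)$-approximation. Proposition~\ref{prop:lower} gives tightness. Proposition~\ref{prop:sos} lets us take $d=1$ for monotone SOS valuations and $d=2$ for general ones. Lemma~\ref{lem:unknown} handles unknown $d$. Lemma~\ref{lem:time} gives the running time of both versions, since they differ only by $n$ extra queries and a rescaling of each $x_i$ and $p_i$.
\end{proof}

\section{Multi-Unit Auctions with Unit-Demand Bidders}\label{sec:multi}

This section is not needed for Theorem~\ref{thm:main}. Suppose there are $m<n$ identical items and each bidder wants one, so that $\OPT$ is the sum of the $m$ largest values. An $O(d)$-approximation for this setting appears in~\cite{EFGMM23}. The Level Mechanism gives a factor that improves as $m$ grows.

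\begin{theorem}\label{thm:multi}
For $m$ identical items and unit-demand bidders with $d$-self-bounding valuations, there is an EPIC-IR $2(1+d/m)$-approximation. If $d\ge m$, the factor can be lowered to $(1+\sqrt{d/m})^2$.
\end{theorem}
\begin{proof}
Fix $\lambda\ge m$. Replace $|T|+1$ by $|T|+\lambda$ throughout, and set $\eta=(\lambda+d)/m\ge1$. The proofs of Lemma~\ref{lem:truthful}, \eqref{eq:drop} and~\eqref{eq:share} are unchanged, while~\eqref{eq:balance} becomes $\sum_j(w_j-\tau)^+=\lambda\tau$. Hence $\sum_i y_i\le\lambda+d$, so $\sum_i x_i\le m$. Also $x_i\le y_i\le1$.

To realize these probabilities we use systematic sampling~\cite{Mad49}. Place consecutive half-open intervals of lengths $x_1,\dots,x_n$ in $[0,m)$, and draw $U$ uniformly from $[0,1)$. Serve the bidders whose intervals contain one of $U,U+1,\dots,U+m-1$. At most $m$ bidders are served, and bidder $i$ is served with probability $x_i$.

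As in Lemma~\ref{lem:welfare}, the welfare is at least $\lambda\tau/\eta$. Taking $T$ to be the $m$ highest bidders gives $\tau\ge\OPT/(m+\lambda)$. The approximation factor is thus at most $(\lambda+d)(\lambda+m)/(\lambda m)$. The choices $\lambda=m$ and $\lambda=\sqrt{md}$ give the two claims.
\end{proof}

For $m=1$, Theorem~\ref{thm:multi} and Proposition~\ref{prop:lower} place the best factor for known $d<n$ between $d+1$ and $d+1+2\sqrt d$. In particular, general SOS valuations admit the factor $3+2\sqrt2<5.83$.

\end{document}
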